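\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\cosheaf}[1]{\underline{#1}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\M}{H^\downarrow}
\newcommand{\Ch}{C^\downarrow}
\newcommand{\id}{\mathrm{id}}

\title{M\"obius Homology by Deleting the Top Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Patel and Skraba proved that the Euler characteristic of the M\"obius homology of a poset module is the M\"obius inversion of its dimension function. We give a self-contained proof in a few lines, valid for every finite poset and every essentially small abelian category. Deleting the top vertex of a chain shows that the Euler characteristic obeys the recursion that defines M\"obius inversion. Neither the M\"obius function nor Philip Hall's theorem is used, and Hall's theorem comes out as a special case.

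The same pairing of chains also gives a short proof of their homological version of Rota's Galois connection theorem.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix a functor $M$ from a finite poset $P$ to an abelian category $\cat$, and write $m(b)$ for the class of $M(b)$ in the Grothendieck group. The M\"obius inversion $\partial m$ is computed from the bottom of $P$ upward by the rule
\[
\partial m(b) = m(b) - \sum_{a : a < b} \partial m(a).
\]
Patel and Skraba~\cite{PS} attach to each $b \in P$ a complex built from the chains of $P$ that end at $b$. Its homology is the \emph{M\"obius homology} $\M_\ast M(b)$. Their main theorem says that
\[
\partial m(b) = \sum_{d \geq 0} (-1)^d \big[ \M_d M(b) \big].
\]

We prove this theorem (Theorem~\ref{thm:euler}) from one observation: a chain ending at $b$ is either $b$ alone, or a chain ending at some $a < b$ followed by $b$. Counted with signs, this is exactly the rule for $\partial m$. The original proof expands $\partial m$ in terms of the M\"obius function, quotes Hall's theorem to convert each coefficient into a count of chains, and regroups the resulting sum. The observation replaces all three steps, and the proof of Hall's theorem as well. The only step the two proofs share is the Euler--Poincar\'e cancellation, which we include.

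We then reprove the second theorem of~\cite{PS}, the homological form of Rota's Galois connection theorem (Theorem~\ref{thm:rota}). The original argument constructs two chain maps and two prism homotopies. Ours uses one chain map, the same pairing of chains, and induction. The proof of the main theorem does not depend on this part.

\paragraph{Previous Work}
M\"obius inversion on posets and the Galois connection theorem go back to Rota~\cite{Rota}. Removing an end of a chain is a classical device, and we do not claim it as new. It is the standard way to check that the signed count of chains inverts the zeta function, which is Hall's theorem; see~\cite{Lurie, Stanley} for that theorem and~\cite{GKT} for the device in the setting of decomposition spaces. Petersen~\cite[Section~2]{Petersen} lifts the recursion for the M\"obius function to a spectral sequence by sorting chains according to their top element. Our contribution is to apply the device directly to the module, so that the M\"obius function never has to be introduced.

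Later approaches to M\"obius homology go through resolutions. Elchesen and Patel~\cite{EP} prove a dual form of the main theorem for enriched Ext functors, assuming a closed monoidal structure and enough injectives. For modules of vector spaces, Bauer, Br\"ustle, and Scoccola~\cite[Appendix~A]{BBS} relate M\"obius homology to the Betti tables of minimal projective resolutions. No resolutions or extra hypotheses on $\cat$ are needed here.

Our proof of Theorem~\ref{thm:rota} follows the pattern of G\"ulen and McCleary's proof of the numerical statement~\cite{GM}, which compares the two sides on principal downsets. The passage from principal downsets to all downsets is a finite, homological form of McCord's local-to-global argument~\cite{McCord}; de Silva~\cite[Section~6.2]{deSilva} uses a similar induction for a relative version of Quillen's Theorem~A. The underlying phenomenon is the homotopy cofinality of right adjoints~\cite{BK, Quillen}. We use none of these results as input.

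%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section fixes notation, following~\cite{PS}. Throughout, posets are finite and $\cat$ is an essentially small abelian category.

\subsection{M\"obius Inversion}

\begin{defn}
Given an abelian group $\Gr$ and a function $m : P \to \Gr$, the \define{M\"obius inversion} of $m$ is the function $\partial m : P \to \Gr$ with $\sum_{a \leq b} \partial m(a) = m(b)$ for every $b \in P$. Equivalently,
\begin{equation} \label{eq:recursion}
\partial m(b) = m(b) - \sum_{a : a < b} \partial m(a).
\end{equation}
\end{defn}

By induction from the minimal elements, Equation~\eqref{eq:recursion} has exactly one solution.

\begin{rmk} \label{rmk:mu}
Both this definition and the one by the M\"obius function $\mu$ appear in~\cite{PS}. They agree: since $\sum_{a \leq b \leq c} \mu[b,c]$ is $1$ for $a = c$ and $0$ for $a < c$,
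\[
\sum_{b : b \leq c} m(b)\, \mu[b,c]
= \sum_{a : a \leq c} \partial m(a) \sum_{b : a \leq b \leq c} \mu[b,c]
= \partial m(c).
\]
\end{rmk}

\subsection{M\"obius Homology}

The \emph{Grothendieck group} $K(\cat)$ has a generator $[A]$ for each isomorphism class of objects, and a relation $[B] = [A] + [C]$ for each exact sequence $0 \to A \to B \to C \to 0$. A \emph{$P$-module} is a functor $M : P \to \cat$. Its \emph{dimension function} $m : P \to K(\cat)$ is $m(a) := [M(a)]$.

The \emph{order complex} $\Delta P$ has a $d$-simplex for each chain $\sigma = (a_0 < \cdots < a_d)$, where $d \geq 0$. The \emph{order cosheaf} $\cosheaf{M}$ places $M(\min \sigma)$ on $\sigma$. Its chain complex is
\[
C_d(\Delta P; \cosheaf{M}) := \bigoplus_{a_0 < \cdots < a_d} M(a_0),
\qquad
\delta := \sum_{i=0}^d (-1)^i \delta_i \quad (d \geq 1).
\]
Here $\delta_i$ maps the summand of $\sigma$ to the summand of $\sigma$ with $a_i$ deleted, by $M(a_0 \leq a_1)$ if $i = 0$ and by the identity otherwise. Other orientations of the simplices give isomorphic complexes. For subcomplexes $L \subseteq K$ of $\Delta P$, the relative complex $C_\bullet(K, L; \cosheaf{M})$ is the quotient $C_\bullet(K; \cosheaf{M}) / C_\bullet(L; \cosheaf{M})$. Its summands are indexed by $K \setminus L$, and its \emph{Euler characteristic} is
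\[
\chi(K, L; \cosheaf{M}) := \sum_{\sigma \in K \setminus L} (-1)^{\dim \sigma} m(\min \sigma).
\]

Put $P_{\leq b} := \{ a : a \leq b \}$ and $P_{<b} := \{ a : a < b \}$.

\begin{defn}
The \define{M\"obius chain complex} of $M$ at $b$ is
\[
\Ch_\bullet M(b) := C_\bullet(\Delta P_{\leq b}, \Delta P_{<b}; \cosheaf{M}).
\]
Its summands are indexed by the chains with maximum $b$. Its homology $\M_\ast M(b)$ is the \define{M\"obius homology} of $M$ at $b$.
\end{defn}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{M\"obius Inversions and Euler Characteristics}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Main Theorem}

\begin{thm}[{\cite[Theorem~3.13]{PS}}] \label{thm:euler}
Every module $M : P \to \cat$ with dimension function $m$ satisfies, at every $b \in P$,
\[
\partial m(b) = \chi\big( \Delta P_{\leq b}, \Delta P_{<b}; \cosheaf{M} \big) = \sum_{d \geq 0} (-1)^d \big[ \M_d M(b) \big].
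\]
\end{thm}

\begin{proof}
The middle term is $\chi(b) := \sum_{\max \sigma = b} (-1)^{\dim \sigma} m(\min \sigma)$. The one-element chain contributes $m(b)$. Deleting $b$ is a bijection from the remaining chains to the chains whose maximum is some $a < b$. It preserves the minimum and reverses the sign, so
\[
\chi(b) = m(b) - \sum_{a : a < b} \chi(a).
\]
This is Equation~\eqref{eq:recursion}, and therefore $\chi = \partial m$.

For the second equality, let $B_d \subseteq Z_d \subseteq \Ch_d M(b)$ be the boundaries and the cycles. The successive quotients are $\M_d M(b)$ and $B_{d-1}$, where $B_{-1} = 0$. Hence
\[
\big[ \Ch_d M(b) \big] = [B_d] + \big[ \M_d M(b) \big] + [B_{d-1}].
\]
Take the alternating sum over $d$, which is finite. The left side gives $\chi(b)$, and the terms $[B_d]$ on the right cancel in pairs.
\end{proof}

\subsection{Examples}

\begin{ex}
Let $P$ be the diamond with bottom $a$, incomparable elements $b$ and $c$, and top $t$. Five chains of positive length end at $t$. Deleting $t$ leaves one chain ending at $a$, two ending at $b$, and two ending at $c$. Accordingly,
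\[
\chi(t) = m(t) - \underbrace{m(a)}_{\chi(a)} - \underbrace{\big( m(b) - m(a) \big)}_{\chi(b)} - \underbrace{\big( m(c) - m(a) \big)}_{\chi(c)}.
\]
\end{ex}

Hall's theorem, an input to the proof in~\cite{PS}, is the case of a module supported at one element.

\begin{cor}[Hall]
For $a \leq b$, we have $\mu[a,b] = \sum_\sigma (-1)^{\dim \sigma}$, summed over the chains $\sigma$ with minimum $a$ and maximum $b$.
\end{cor}

\begin{proof}
Let $M$ be a one-dimensional vector space at $a$ and zero elsewhere. The sum is then $\chi(b)$, and $\partial m(b) = \mu[a,b]$ by Remark~\ref{rmk:mu}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rota's Galois Connection Theorem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{Galois connection} $f : P \leftrightarrows Q : g$ is a pair of monotone maps for which $f(a) \leq y$ is equivalent to $a \leq g(y)$. In other words,
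\begin{equation} \label{eq:galois}
f^{-1}(Q_{\leq y}) = P_{\leq g(y)} \quad \text{for every } y \in Q.
\end{equation}
In particular, $f(g(y)) \leq y$.

\begin{thm}[{\cite[Theorem~4.3]{PS}}] \label{thm:rota}
Let $f : P \leftrightarrows Q : g$ be a Galois connection, $M$ a $P$-module, and $N := M \circ g$. At every $y \in Q$, the map $g$ induces an isomorphism
\[
\M_\ast N(y) \cong H_\ast \big( \Delta f^{-1}(Q_{\leq y}), \Delta f^{-1}(Q_{<y}); \cosheaf{M} \big).
\]
\end{thm}

\subsection{Proof of Theorem~\ref{thm:rota}}

We use one standard consequence of the long exact homology sequence and the five lemma~\cite[Section~1.3]{Weibel}, which we call \emph{two out of three}. Given a morphism of short exact sequences of chain complexes in $\cat$, if two of its three components are quasi-isomorphisms, then so is the third.

The pairing of chains from Theorem~\ref{thm:euler} now serves as a contraction.

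\begin{lem} \label{lem:cone}
The inclusion $M(b) \to C_\bullet(\Delta P_{\leq b}; \cosheaf{M})$ of the summand at the vertex $b$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
We contract the quotient complex. Its summands come in pairs $\sigma$ and $\sigma b$, where $\sigma \in \Delta P_{<b}$ and $\sigma b$ is $\sigma$ followed by $b$. Let $j$ map the summand of $\sigma$ identically onto that of $\sigma b$, and let $j$ vanish on the latter. On the summand of a $d$-simplex $\sigma \in \Delta P_{<b}$,
\[
\delta j = j \delta + (-1)^{d+1} \id .
\]
This holds also for $d = 0$, since the vertex $b$ has been divided out. Define $s := (-1)^{d+1} j$ in degree $d$. The identity above gives $\delta s + s \delta = \id$ on the summand of $\sigma$. As $s j = 0$, it also gives $(\delta s + s \delta) j = s \delta j = j$ there, so $\delta s + s \delta = \id$ on the summand of $\sigma b$ as well.
\end{proof}

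\begin{proof}[Proof of Theorem~\ref{thm:rota}]
Define $\gamma : C_\bullet(\Delta Q; \cosheaf{N}) \to C_\bullet(\Delta P; \cosheaf{M})$ on the summand of $x_0 < \cdots < x_d$ as follows. If the elements $g(x_i)$ are distinct, it is the identity of $N(x_0) = M(g(x_0))$ onto the summand of $g(x_0) < \cdots < g(x_d)$. Otherwise it is zero. In the first case, $\gamma$ commutes with each $\delta_i$. In the second case, $g(x_i) = g(x_{i+1})$ for some $i$. Then $\gamma \delta_k = 0$ for $k \neq i, i+1$, and $\gamma \delta_i = \gamma \delta_{i+1}$; for $i = 0$ this uses $N(x_0 \leq x_1) = \id$. Thus $\gamma \delta = 0 = \delta \gamma$ on this summand, and $\gamma$ is a chain map.

Let $D \subseteq Q$ be a downset, that is, a subset closed under passing to smaller elements. Since $f(g(x)) \leq x$, the map $\gamma$ restricts to
\[
\gamma_D : C_\bullet(\Delta D; \cosheaf{N}) \to C_\bullet\big( \Delta f^{-1}(D); \cosheaf{M} \big).
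\]
We show by induction on $|D|$ that $\gamma_D$ is a quasi-isomorphism. Both complexes vanish if $D$ is empty.

Suppose $D = Q_{\leq x}$ for some $x$. Then $f^{-1}(D) = P_{\leq g(x)}$ by Equation~\eqref{eq:galois}, and $\gamma_D$ maps the summand at the top vertex $x$ identically onto the summand at the top vertex $g(x)$. The claim follows from Lemma~\ref{lem:cone}, applied to $N$ and to $M$.

Otherwise, choose a maximal element $x$ of $D$. Then $D$ is the union of the smaller downsets $E := Q_{\leq x}$ and $F := D \setminus \{x\}$. A chain lies in a downset exactly when its maximum does, so $\Delta D = \Delta E \cup \Delta F$ and the Mayer--Vietoris sequence
\[
0 \to C_\bullet\big( \Delta (E \cap F); \cosheaf{N} \big) \to C_\bullet(\Delta E; \cosheaf{N}) \oplus C_\bullet(\Delta F; \cosheaf{N}) \to C_\bullet(\Delta D; \cosheaf{N}) \to 0
\]
is exact. The preimages under $f$ are downsets too, and $\gamma$ maps this sequence to the corresponding one for the preimages. Induction and two out of three prove the claim for $D$.

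Finally, $\gamma_D$ is a quasi-isomorphism for both $D = Q_{<y}$ and $D = Q_{\leq y}$. By two out of three, so is the induced map of quotient complexes.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
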